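# Exact crossover function of a closed self-repulsive chain on a line and in a channel

Claude

*Autonomous unpublished manuscript*

**Abstract.** The size of a closed chain with weak contact repulsion is calculated exactly in one dimension. A ratio of two convergent series over the zeros of the Airy function gives the mean-square radius at every length, from the uncorrelated regime to the strongly correlated one. The formula is proved for the lattice chain in the limit of weak repulsion, uniformly in the length. It is also proved for a chain in a hard-walled channel in any dimension. The continuous ring is shown to swell monotonically with the repulsion. The method is to number the monomers by position, which turns the interaction into a linear potential.

PACS: 05.20.Gg, 05.40.Fb

A weakly interacting system with many degrees of freedom often looks Gaussian at small scales and strongly correlated at large ones. The function that joins the two limits is usually much harder to find than either limit. For a closed self-repulsive chain, Rubtsov [1] obtained such a function by replacing the repulsion with a self-consistent harmonic potential. His formula joins the random-walk law to the Flory law, but its error is not controlled.

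Here we find the exact function for the chain on a line, and for the $D$-dimensional chain in a channel of any fixed cross-section. The unconfined chains in $D=2,3$, also treated approximately in [1], are not solved here.

We start from the definition of the model [1,2]. A configuration is a nearest-neighbour walk $x_0,\dots,x_L=x_0$ of even length, taken up to translation. Its weight is $e^{-\beta N}$, where $N$ counts the pairs $0\le i<j<L$ with $x_i=x_j$. Angular brackets denote the weighted average, and $\mathbb E,\mathbb P$ refer to $\beta=0$. We study the dispersion about the centre of mass $\bar x$,
$$R^2=L^{-1}\sum_i(x_i-\bar x)^2 .$$
If $\ell(x)$ is the number of visits to $x$, the weight is proportional to $\exp(-\frac\beta2\sum_x\ell(x)^2)$. The continuous analog in $D=1$ is a Brownian bridge of duration $L$, with occupation density $\ell$ and weight $\exp(-\frac\beta2\int\ell^2dx)$. We put
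$$\epsilon=(2\beta)^{1/3},\qquad \tau=\epsilon^2L/2. \tag{1}$$
The chain is uncorrelated for $\tau\ll1$ and strongly correlated ("fractal" in the language of [1]) for $\tau\gg1$.

In $D=3$ the crossover is known from resummed series, the renormalisation group and simulations [3]. In $D=1$ the limit $\tau\to\infty$ of the *open* chain is understood rigorously [4,5]. For the closed continuous chain, the free energy is known [6], and so is the partition function, which is the Laplace transform of the Airy distribution [7,8]. These results do not give the size of the ring. Open chains in channels have been mapped to the one-dimensional model, and their finite-length corrections have been studied [9]. The extension to rings was left open in [10], where a mean-field estimate was used instead. To our knowledge, no exact formula for the size of the ring across the crossover has been given.

Our formula involves the operator $H=-d^2/dy^2+y$ on $y>0$, with a zero boundary condition. Its eigenvalues $\omega_1<\omega_2<\dots$ solve $\mathrm{Ai}(-\omega_k)=0$. The eigenfunctions $\phi_k(y)=\mathrm{Ai}(y-\omega_k)/\mathrm{Ai}'(-\omega_k)$ are orthonormal, and $\phi_k'(0)=1$. Let
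$$M_{jk}=\int_0^\infty\phi_j\phi_k\,\frac{dy}{y},\qquad m=M_{11}.$$
For $z>-\omega_1$ define
$$w_z(y)=-\frac1y\,\frac{\partial}{\partial z}\frac{\mathrm{Ai}(y+z)}{\mathrm{Ai}(z)},\qquad
\Phi(z)=\int_0^\infty\frac{dy}{\mathrm{Ai}^2(y+z)}\left(\int_y^\infty \mathrm{Ai}(y'+z)\,w_z(y')\,dy'\right)^2. \tag{2}$$
We shall see that $\Phi$ continues to a meromorphic function with fifth-order poles at $-\omega_k$. Its residues define polynomials $P_k$ of degree four, and with them the crossover function:
$$P_k(\tau)=\operatorname*{Res}_{\zeta=0}\,e^{\zeta\tau}\Phi(\zeta-\omega_k),\qquad
F(\tau)=\frac{\sum_kP_k(\tau)\,e^{-\omega_k\tau}}{\tau^3\sum_ke^{-\omega_k\tau}}. \tag{3}$$
We prove three statements.

**(A)** *For the continuous chain, $\langle R^2\rangle=LF(\tau)$ for all $L,\beta>0$. Both series in (3) converge.*

**(B)** *Let $X(t)$ be the point that has a length $t$ of the continuous chain to its left. At fixed $L$, two values of $\beta$ can be coupled so that every distance $X(t)-X(s)$, $s<t$, is at least as large for the larger $\beta$. The function $F$ is strictly increasing.*

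**(C)** *Confine the lattice chain to $\mathbb Z\times\Gamma$, where $\Gamma\subset\mathbb Z^{D-1}$ is finite and connected. Let $\rho$ and $\psi$ be the largest eigenvalue and the positive unit eigenvector of the adjacency matrix of $\Gamma$. Put $\sigma^2=2/(2+\rho)$ and $\kappa=\sum_\gamma\psi(\gamma)^4$. If $L\to\infty$ and $\beta\to0$, at arbitrary relative rates, then*
$$\frac{\langle R^2\rangle}{\sigma^2L\,F(\tau)}\to1,\qquad \tau=\tfrac12\,(2\kappa\beta/\sigma)^{2/3}L. \tag{4}$$
*If also $\tau\to\infty$, the monomers fill an interval of length $\frac m2(2\kappa\sigma^2\beta)^{1/3}L$ uniformly, in the sense of convergence in probability of their rescaled distribution.*

The line is the case where $\Gamma$ is a point, with $\sigma=\kappa=1$.

We proceed as follows. The continuous chain is mapped to a particle in a linear potential, which gives (A), the asymptotes of $F$, and (B). A discrete version of the map then gives (C) on the line. The channel is reduced to the line at the end.

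The map rests on two classical identities.

* Vervaat [11]: a Brownian bridge, restarted cyclically at its minimum, is a Brownian excursion. The two therefore have the same occupation density, up to translation.
* Jeulin [12]: if $\ell$ is the occupation density of an excursion of duration $L$, and $\int_0^{X(t)}\ell\,dx=t$, then $e(t)=\frac12\ell(X(t))$ is again a Brownian excursion of duration $L$.

Since $dt=\ell\,dX$, we have
$$X(t)=\frac12\int_0^t\frac{ds}{e(s)},\qquad \frac\beta2\int\ell^2dx=\beta\int_0^Le(t)\,dt. \tag{5}$$
The second relation is behind the known partition function. The first gives access to the size.

Put $y(u)=\epsilon\,e(2u/\epsilon^2)$. This is an excursion of duration $\tau$ of the diffusion generated by $d^2/dy^2$, and its weight is $\exp(-\int y\,du)$. Inserting (5) into $R^2=(2L^2)^{-1}\iint(X(t)-X(s))^2\,ds\,dt$ gives
$$R^2=\frac L{\tau^3}\iint_{0<u<v<\tau}\frac{u\,(\tau-v)}{y(u)\,y(v)}\,du\,dv. \tag{6}$$

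Let $\chi_u=\sum_ke^{-\omega_ku}\phi_k$ be the normal derivative of the kernel of $e^{-uH}$ at the wall. By the Feynman–Kac formula, the weighted joint density of $y(u)$ and $y(v)$ is
$$\mathcal Z^{-1}\chi_u(y)\,e^{-(v-u)H}(y,y')\,\chi_{\tau-v}(y'),\qquad \mathcal Z=\sum_ke^{-\omega_k\tau}.$$
Thus $\langle R^2\rangle=L\,\mathcal N/(\tau^3\mathcal Z)$, where, with $(f,g)=\int fg\,dy$,
$$\mathcal N(\tau)=\iint_{0<u<v<\tau}u\,(\tau-v)\left(\frac{\chi_u}y,\;e^{-(v-u)H}\,\frac{\chi_{\tau-v}}y\right)du\,dv.$$

This is a convolution of nonnegative kernels, so its Laplace transform factorises. Green's identity gives $(\phi_j,\mathrm{Ai}(\cdot+z))=\mathrm{Ai}(z)/(\omega_j+z)$. Hence the transform of $u\chi_u/y$ is
$$\sum_j\frac{\phi_j/y}{(\omega_j+z)^2}=w_z ,$$
and the transform of $\mathcal N$ is $(w_z,(H+z)^{-1}w_z)$. The kernel of $(H+z)^{-1}$ is
$$\mathrm{Ai}(y+z)\,\mathrm{Ai}(y'+z)\int_0^{\min(y,y')}\frac{ds}{\mathrm{Ai}^2(s+z)}.$$
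Comparison with (2) yields
$$\int_0^\infty e^{-z\tau}\mathcal N\,d\tau=\Phi(z)=\sum_k\frac1{\omega_k+z}\left(\sum_j\frac{M_{kj}}{(\omega_j+z)^2}\right)^2. \tag{7}$$

It remains to invert the transform. The quantity $\phi_j'^2+(\omega_j-y)\phi_j^2$ equals 1 at $y=0$ and has derivative $-\phi_j^2$. Since $\omega_j>1$, this gives $|\phi_j(y)|\le y$ on $[0,1]$, and so $\|\phi_j/y\|^2\le2$. As $\omega_j\asymp j^{2/3}$, the series for $w_z$ converges absolutely in $L^2$ away from its poles. Therefore $\Phi$ is meromorphic, with poles as stated, and
$$|\Phi(z)|\le\frac{2\left(\sum_j|\omega_j+z|^{-2}\right)^2}{\min_j|\omega_j+z|}.$$
The gaps satisfy $\omega_{k+1}-\omega_k\asymp k^{-1/3}$. On the line $z=-\frac12(\omega_k+\omega_{k+1})+iv$ we thus have $|\omega_j+z|\ge c\,(\omega_j+|v|)/k$, whence $|\Phi|\le Ck^5(1+|v|)^{-2}$. The same decay at large $|v|$ holds throughout the strip between this line and the imaginary axis. Moving the inversion contour across the strip gives
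$$\mathcal N(\tau)=\sum_{j\le k}P_j(\tau)e^{-\omega_j\tau}+O(k^5e^{-\omega_k\tau}).$$
This proves (A).

Let us extract the asymptotes. At large $\tau$ the first pole dominates, and (7) gives
$$F(\tau)=\frac{P_1(\tau)}{\tau^3}+O\!\left(\tau e^{-(\omega_2-\omega_1)\tau}\right),\qquad
\frac{P_1(\tau)}{\tau^3}=\frac{m^2}{24}\,\tau+\frac16\sum_{k>1}\frac{M_{1k}^2}{\omega_k-\omega_1}+O(\tau^{-1}). \tag{8}$$
The expansion in powers of $1/\tau$ therefore stops after five terms. Its leading term is $\langle R^2\rangle\simeq(m^2/48)(2\beta)^{2/3}L^2$, where $m\approx0.835$ [13].

At small $\tau$ the natural variable is $g=\beta L^{3/2}=\sqrt2\,\tau^{3/2}$. Both $R$ and the excursion area have Gaussian tails, so $\tau^{-3/2}\mathcal N$ and $\tau^{3/2}\mathcal Z$ are entire in $g$. By Watson's lemma, the coefficients of $\mathcal N$ follow from $\Phi$ at $z\to+\infty$. With $s=y\sqrt z$, expansion of the Airy equation gives
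$$2\sqrt z\,e^s\,w_z=1-\frac{s^2+2s+2}{4z^{3/2}}+\frac{3s^4+16s^3+45s^2+75s+75}{96z^3}+\dots,$$
$$2z^{3/2}e^s\,(H+z)^{-1}w_z=\frac s2-\frac{2s^3+5s^2+9s}{16z^{3/2}}+\dots$$
These terms suffice to second order, because $\Phi$ is the stationary value of $2(w_z,f)-(f,(H+z)f)$. We find
$$\Phi=\tfrac1{32}z^{-5/2}-\tfrac7{64}z^{-4}+\tfrac{803}{2048}z^{-11/2}+\dots$$
The moments of the area [8] give $2\sqrt\pi\,\tau^{3/2}\mathcal Z=1-\frac{\sqrt\pi}2\tau^{3/2}+\frac5{12}\tau^3+\dots$. Hence
$$12F=1+\frac{\sqrt{2\pi}}{32}\,g+\left(\frac\pi{64}-\frac{247}{5040}\right)g^2+O(g^3). \tag{9}$$

We can now assess the self-consistent scheme. In $D=1$, Eqs. (18) and (19) of [1] give the initial slope $\frac1{10}\sqrt{3/\pi}\approx0.098$, against the exact $0.078$ in (9). Their coefficient of $\beta^{2/3}L^2$ is $0.0234$, close to the exact $0.0231$. However, their monomer distribution is Gaussian at all lengths, whereas by (C) it becomes flat.

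The representation (5) also explains why the swelling is monotone: the repulsion pushes $e$ down, and all distances grow when $e$ decreases. To prove (B), consider positive simple-walk excursions of a fixed length. They form a distributive lattice under pointwise order, and their area satisfies $\mathcal A(Y\vee Y')+\mathcal A(Y\wedge Y')=\mathcal A(Y)+\mathcal A(Y')$. Holley's inequality then couples two area-weighted laws so that the path with the larger penalty lies lower. Such excursions converge after rescaling to the Brownian one, and the weight is bounded and continuous, so the coupling passes to the limit [14]. Formula (5) orders all the distances. The two laws differ, so the inequality between the values of $R^2$ is strict with positive probability. This proves (B).

We now turn to the lattice chain on the line. It suffices to prove (C) along sequences on which $\tau$ has a finite or an infinite limit.

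Suppose first that the limit is finite. The rescaled walk converges to the Brownian bridge, and Parseval's identity gives
$$L^{-3/2}\sum_x\ell^2=\frac1{2\pi}\int_{|k|\le\pi\sqrt L}\Big|L^{-1}\sum_je^{ikx_j/\sqrt L}\Big|^2dk.$$
The part with $|k|\le K$ is a bounded continuous functional of the path. The mean of the whole integral is $L^{-1/2}(1/p_L-1)$, where $p_L=2^{-L}\binom L{L/2}$. This tends to $\sqrt{\pi/2}$, the Brownian value. The nonnegative remainder therefore has vanishing mean as $L\to\infty$ and then $K\to\infty$. So the energy converges jointly with the path. The squared span divided by $L$ is uniformly integrable by the reflection principle, and (4) follows.

For $\tau\to\infty$ weak convergence is not enough, since the relevant walks are exponentially rare under $\mathbb P$. Let $0=X_1\le\dots\le X_L$ be the ordered positions and put $\eta_t=\epsilon\,\ell(X_t)/2$. With a bar for the average over $t$, the weight is $e^{-\tau\bar\eta}$. Let $B_\delta$ be the event $\max_t|\epsilon X_t/\tau-mt/L|>\delta$. We shall prove that, far enough along the sequence,
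$$\mathbb E\,e^{-\tau\bar\eta}\ge e^{-(\omega_1+o(1))\tau}, \tag{10}$$
$$\mathbb E\big[e^{-\tau\,\overline{\eta\wedge K}};\,B_\delta\big]\le e^{-(\omega_1+c)\tau}, \tag{11}$$
$$\mathbb E\,e^{\epsilon X_L}\le e^{C\tau}. \tag{12}$$
In (11), $\delta>0$ is arbitrary, and $K$ and $c>0$ depend on it.

By (10) and (11), the weighted probability of $B_\delta$ tends to zero, which is the flat profile. By (10) and (12), the weighted probability that $\epsilon X_L>s\tau$ is at most $e^{(C'-s)\tau}$, which gives uniform integrability. Hence $\langle R^2\rangle\sim m^2\tau^2/(12\epsilon^2)=m^2\tau L/24$, and (8) gives (4). The three estimates are proved in six steps.

*(i) The discrete map.* Let $n_k$ be the number of steps from $k-1$ to $k$, with $n_0=0$, so that $\ell(k)=n_k+n_{k+1}$. The number of closed walks with a given profile $(n_k)$ is
$$\frac L{n_1}\prod_{k:\,n_k\ge1}\binom{n_k+n_{k+1}-1}{n_{k+1}}. \tag{13}$$
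Indeed, the product counts the walks started at their minimum, by distributing the $n_{k+1}$ upward excursions from $k$ among the $n_k$ from $k-1$. The factor $L/n_1$ accounts for cyclic shifts.

Now take any path $Y_0,\dots,Y_L$ with steps $\pm1$, $Y_0=Y_L=1$ and $Y\ge1$. Cut it into blocks as follows; this is the "zeta" or quantile construction [15]. Block 0 is the initial run of up steps, and we call its length $n_1$. Block $k\ge1$ starts at height $n_k+1$ with a down step, and is the longest stretch containing $n_k$ down steps. If it contains $n_{k+1}$ up steps, it ends at height $n_{k+1}+1$.

The number of paths with given $(n_k)$ is again the product in (13). Block $k$ has length $\ell(k)$, and step $t$ lies in block $X_t$. Let $\mathbb D$ be the uniform law on these paths, whose number is $\binom L{L/2}/(L/2+1)$. For any function $G\ge0$ of the profile, (13) gives
$$\mathbb D[G;\,n_1=1]\le\mathbb E\,G\le2\,\mathbb D[G]. \tag{14}$$
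Note that $\mathbb D$ is a simple random walk conditioned on an event of probability $\asymp L^{-3/2}$. We write $y_t=\epsilon Y_t$, and $\Pi$ for the transition matrix of the walk killed at 0.

*(ii) Replacement of $\eta$ by $y$.* For $f$ continuous on $[0,\infty]$ and $\delta>0$,
$$\mathbb D\big(\,\overline{|f(\eta)-f(y)|}>\delta\big)\le e^{-cL}. \tag{15}$$
Call a block of length $\ell$ bad if $\ell>\epsilon^{-1/2}$ and $Y$ oscillates on it by more than $\alpha\ell$. The two end heights of a block have mean $\ell/2+1$. Outside bad blocks we therefore have $|y_t-\eta_t|\le2\sqrt\epsilon+2\alpha\eta_t$. For small $\alpha$ and $\epsilon$, the event in (15) thus requires bad blocks of total length at least $\alpha L$.

There are $e^{o(L)}$ families of disjoint intervals longer than $\epsilon^{-1/2}$. For the unconditioned walk, the oscillations on these intervals are independent. By Hoeffding's maximal inequality, each exceeds $\alpha\ell$ with probability at most $2e^{-\alpha^2\ell/8}$. The total probability is at most $e^{-\alpha^3L/8+o(L)}$, and conditioning costs only a power of $L$. This proves (15). Since $\tau=o(L)$, such exceptional events are negligible in (10) and (11).

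*(iii) Sparsely occupied sites.* Fix $a>0$, and let $\nu_a$ count the occupied sites with $\ell<2a/\epsilon$. We claim that for small $\epsilon$
$$\mathbb D\,\exp\frac{\epsilon\nu_a}{96a}\le C. \tag{16}$$
Put $b=\lceil2a/\epsilon\rceil$ and $V(n)=\mathbf 1_{n\le b}/(8bn)$. Let $h(n)=2n-n^2/(2b)$ for $n\le b$, and $h(n)=n+b/2$ for $n\ge b$. Then $n\le h\le2n$ and $\Pi h-h\le-\mathbf 1_{n\le b}/(4b)$, so $\Pi h\le e^{-V}h$. Hence $h(Y_t)\exp\sum_{u<t}V(Y_u)$ is a supermartingale for the killed walk.

The ballot formula gives $\Pi^{L/2}(n,1)\le CnL^{-3/2}$. It follows that $\mathbb D\exp\sum_{t\le L/2}V(Y_t)\le C$. Time reversal and the Cauchy–Schwarz inequality give $\mathbb D\exp\frac12\sum_tV(Y_t)\le C$. A block of length $\ell<b$ has $Y\le\ell+1$, so it contributes at least $1/(16b)$ to $\sum V$. Since $b\le3a/\epsilon$, (16) follows.

There are at most $\tau/(a\epsilon)$ other occupied sites. Taking $a=1/96$ proves (12).

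*(iv) The transfer matrix.* This step follows the usual treatment of area-weighted walks [16]. For $W$ continuous on $[0,\infty]$, let $\omega(W)$ be the bottom of the spectrum of $-d^2/dy^2+W$ with a zero boundary condition. Let $T_W=e^{-\epsilon^2W/4}\,\Pi\,e^{-\epsilon^2W/4}$, with $W$ evaluated at $\epsilon n$. Then
$$\|T_W\|\le1-\tfrac12\epsilon^2\big(\omega(W)-o(1)\big).$$
To see this, add a constant so that $W\ge0$. For a unit vector $v$, put $\varphi=e^{-\epsilon^2W/4}v$ and $\varphi_0=0$. Then
$$(v,T_Wv)\le1-Q/2,\qquad Q=\sum_n(\varphi_{n+1}-\varphi_n)^2+\epsilon^2\sum_nW(\epsilon n)\varphi_n^2 .$$
Using the linear interpolation of $\varphi$ as a trial function gives $Q+o(\epsilon^2)\ge\epsilon^2\omega(W)(\|\varphi\|^2-Q/6)$. Also $\|\varphi\|^2=1-O(\epsilon^2)$. The norm bound follows, as $T_W$ is symmetric with nonnegative entries.

Consequently, for fixed $s\in[0,1]$,
$$\mathbb D\exp\Big\{-\frac{\epsilon^2}2\Big[\sum_{t\le sL}W_1(y_t)+\sum_{t>sL}W_2(y_t)\Big]\Big\}\le e^{-\tau[s\,\omega(W_1)+(1-s)\,\omega(W_2)-o(1)]}. \tag{17}$$
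Indeed, dropping the potential on the first and last $j=\lceil\epsilon^{-2}\rceil$ steps costs a bounded factor. These steps then contribute $\Pi^{2j}(1,1)\le C\epsilon^3$, and the norm bound applies between them. The resulting prefactor is $C\epsilon^3L^{3/2}=e^{o(\tau)}$.

*(v) Proof of (11).* Take $f(y)=\min(1/y,1/a)$ and $m_a=(\phi_1,f\phi_1)$. Since $X_t<\sum_{u\le t}1/\ell(X_u)\le X_t+1$,
$$\Big|\frac{\epsilon X_t}\tau-\frac1L\sum_{u\le t}f(\eta_u)\Big|\le\frac{\epsilon(\nu_a+1)}\tau .$$
Choose $a$ so small that $m-m_a<\delta/4$ and, by (16), $\mathbb D(\epsilon\nu_a>\delta\tau/4)\le e^{-(\omega_1+1)\tau}$. By (15) we may replace $\eta$ by $y$ in this sum and in the truncated weight. Because $f$ is bounded, what remains of $B_\delta$ is covered by finitely many events
$$\pm\Big(L^{-1}\sum_{t\le sL}f(y_t)-sm_a\Big)>\delta/4 .$$

Apply the exponential Chebyshev inequality and (17), with $W_1=y\wedge K\mp\theta f$, $W_2=y\wedge K$ and $\theta>0$. The weight of each event decays in $\tau$ at a rate of at least
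$$\theta\delta/4\pm\theta sm_a+s\,\omega(W_1)+(1-s)\,\omega(W_2).$$
As $K\to\infty$, the quadratic forms increase to those of $H\mp\theta f$ and $H$. Their lowest eigenvalues converge, since the ground states are tight and bounded in $H^1$. The limits are $\omega_1\mp\theta m_a+O(\theta^2)$ and $\omega_1$. The rate therefore tends to $\omega_1+\theta\delta/4+O(\theta^2)$. Taking $\theta$ small and then $K$ large, and using (14), proves (11).

*(vi) Proof of (10).* In (14), keep only the paths that begin $1,2,1$ and have $y\le K$. On them $\eta\le K$, so (15) gives $\bar\eta\le\bar y+\delta$ outside a negligible event.

Let $T$ be the transfer matrix for $W(y)=y$, restricted to $n\le K/\epsilon$. Let $\Lambda\le1$ be its largest eigenvalue and $v$ its positive unit eigenvector. As $L$ is even, $T^{L-2}(1,1)\ge\Lambda^{L-2}v_1^2$. A smooth compactly supported approximation to $\phi_1$, used as a trial vector, gives $\Lambda\ge1-\frac12\epsilon^2(\omega_1+\delta)$ for large $K$ and small $\epsilon$.

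The vector $\varphi=e^{-\epsilon^2W/4}v$ obeys $\varphi_{n+1}+\varphi_{n-1}\le2\varphi_n\cosh\xi$, where $\cosh\xi=e^{\epsilon^2K/2}$. Induction on the ratios $\varphi_{n+1}/\varphi_n$ gives
$$\varphi_n\le\varphi_1\frac{\sinh n\xi}{\sinh\xi}\le C_K\,n\varphi_1 .$$
Hence $v_1^2\ge c_K\epsilon^3$, and $L^{3/2}v_1^2$ is bounded below. Letting $\delta\to0$ proves (10), and with it (C) on the line.

It remains to treat a channel with $|\Gamma|>1$. The transverse coordinates add only a bounded amount to $R^2$, and we ignore that amount. Let $A$ be the adjacency matrix of $\Gamma$ and $J$ the number of longitudinal steps. We first condition on $J$, along any sequence with $J/L\to\sigma^2$.

Start the ring just after a longitudinal step. A free configuration then consists of three independent, uniformly distributed objects:

* a closed walk $\xi_1,\dots,\xi_J$ on $\mathbb Z$, the skeleton, with occupation numbers $\ell'(x)$;
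* the sojourn times $r_j\ge1$ at its vertices, with $\sum r_j=L$;
* a closed walk of $L-J$ steps on $\Gamma$.

Let $q_j(\gamma)$ count the visits to $\gamma$ during sojourn $j$, and put $\mu=\psi^2/\sigma^2$. We need two averaging estimates. For every $\delta>0$ and large $L$,
$$\mathbb E\Big[\sum_{x,\gamma}\big(\ell(x,\gamma)-\ell'(x)\mu(\gamma)\big)^2\,\Big|\,\xi\Big]\le\delta\sum_x\ell'(x)^2+C_\delta L. \tag{18}$$
For a fixed function $f$ on $\Gamma$, and uniformly in numbers $c_j\in[0,1]$ that depend only on the skeleton,
$$\mathbb P\Big(\Big|\sum_jc_j\,(f,\,q_j-\mu)\Big|>\delta L\,\Big|\,\xi\Big)\le e^{-cL}. \tag{19}$$

The left side of (18) is the sum of $\mathbb E(q_j-\mu,\,q_{j'}-\mu)$ over the pairs with $\xi_j=\xi_{j'}$. These terms are bounded, since the $r_j$ have uniformly exponential tails. It suffices to show that they vanish as the cyclic distance $d$ between $j$ and $j'$ grows.

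The graph $\Gamma$ is bipartite, with simple extreme eigenvalues $\pm\rho$, and $L-J$ is even. Hence $\mathbb Eq_j\to\mu$. Two monomers separated by $n$ transverse steps have the same transverse position with probability
$$\sum_\gamma(A^n)_{\gamma\gamma}\,(A^{L-J-n})_{\gamma\gamma}\big/\operatorname{tr}A^{L-J}.$$
This is zero for odd $n$, and tends to $2\kappa$ for even $n$ as both exponents grow. Given $r_j$ and $r_{j'}$, the sum of the intervening sojourn times has a log-concave law. Its atoms are $O(d^{-1/2})$, by the local limit theorem for geometric variables. So both exponents diverge in probability, and the two parities become equally likely. As $\mathbb E\,r_jr_{j'}\to\sigma^{-4}$, we get $\mathbb E(q_j,q_{j'})\to\kappa/\sigma^4=\|\mu\|^2$. This proves (18).

For (19), compare with an auxiliary law. In it the $r_j$ are independent geometric variables of mean $\sigma^{-2}$, and the transverse walk is the stationary Markov chain with kernel $A_{\gamma\gamma'}\psi(\gamma')/(\rho\psi(\gamma))$. Our law has density at most $e^{o(L)}$ relative to this one. Under the auxiliary law the entry points of the sojourns form an irreducible aperiodic chain. The conditional mean of $q_{j+d}$, given the first $j$ sojourns, therefore tends uniformly to $\mu$ as $d\to\infty$. Fix a large $d$ and split the sum into residue classes modulo $d$. Up to a total error $\delta L/2$, each part is a sum of martingale differences with uniformly exponential tails. The exponential Chebyshev inequality gives (19).

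We now compare the chain with its skeleton, taken at length $J$ and repulsion $\beta'=\beta\kappa/\sigma^4$. The parameter (1) of the skeleton is asymptotic to the $\tau$ in (4). Below, $\epsilon$, $\tau$ and $\eta$ refer to the skeleton.

Use (19) with $f=1$ and $c_j=\mathbf 1\{\xi_j\le x\}$, for each $x$. Outside an event of probability $Le^{-cL}$, the distribution functions of chain and skeleton differ by $O(\delta)$. Their values of $R^2$ then differ by $O(\delta)$ times the squared span, which is the same for both. If $\tau$ is bounded, (18) shows that the difference of the energies tends to zero in probability, and (4) follows.

If $\tau\to\infty$, then (18) and Jensen's inequality carry the lower bound (10) over to the channel, because $\beta L=o(\tau)$. For the upper bound, put $b_x=\min(\ell'(x),2K/\epsilon)$ and sum the inequality $\ell^2\ge2b_x\mu\ell-b_x^2\mu^2$ over $(x,\gamma)$. Now use $\sum_xb_x^2\le\sum_jb_{\xi_j}$ and (19) with $f=\mu$. For any $\delta'>0$, outside an event of probability $e^{-cL}$,
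$$\frac\beta2\sum_{x,\gamma}\ell(x,\gamma)^2\ge\tau\,\overline{\eta\wedge K}-\delta'\tau .$$
Thus (11) applies as well. Estimate (12) concerns only the span and is unchanged. This proves (C) conditionally on $J$.

Finally, the free weight of an even $J$ is $\binom LJ\binom J{J/2}\operatorname{tr}A^{L-J}$. Up to powers of $L$, this is proportional to a binomial law with parameter $\sigma^2$. So $|J/L-\sigma^2|>\delta$ has free probability at most $e^{-cL}$. The mean weight is $e^{-o(L)}$ and $R^2\le L^2$, so these values of $J$ do not contribute. The proof of (C) is complete.

We close with a remark on scope. By (4), the dimension and the shape of the channel enter only through the two numbers $\sigma$ and $\kappa$, so $F$ is universal within this class. The cross-section is held fixed as $\beta\to0$, and all knot types are counted. The argument needs the monomers to be ordered along one axis, and it gives no exponent or amplitude for an unconfined chain in $D>1$.

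---

[1] A. N. Rubtsov, *Analytical model for a crossover between uncorrelated and fractal behaviour of a self-repulsive chain*, arXiv preprint (November 2000).

[2] S. F. Edwards, Proc. Phys. Soc. **85**, 613 (1965); C. Domb and G. S. Joyce, J. Phys. C **5**, 956 (1972).

[3] M. Muthukumar and B. G. Nickel, J. Chem. Phys. **86**, 460 (1987); L. Schäfer, *Excluded Volume Effects in Polymer Solutions* (Springer, 1999); S. Caracciolo, B. M. Mognetti and A. Pelissetto, J. Chem. Phys. **128**, 065104 (2008).

[4] J. Westwater, in *Trends and Developments in the Eighties* (World Scientific, 1985); R. van der Hofstad, F. den Hollander and W. König, Ann. Probab. **25**, 573 (1997); *Weak-interaction limits for one-dimensional random polymers*, arXiv:math/0203213.

[5] R. van der Hofstad, F. den Hollander and W. König, *Large deviations for the one-dimensional Edwards model*, arXiv:math/0203214. The Airy expansion of $\chi_u$ is used there for the ends of the open chain.

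[6] P. March and A.-S. Sznitman, Probab. Theory Relat. Fields **75**, 11 (1987).

[7] M. Csörgő, Z. Shi and M. Yor, Bernoulli **5**, 1035 (1999).

[8] D. A. Darling, Ann. Probab. **11**, 803 (1983); G. Louchard, J. Appl. Probab. **21**, 479 (1984); S. Janson, Probab. Surveys **4**, 80 (2007). The area of the unit excursion has mean $\sqrt{\pi/8}$ and second moment $5/12$.

[9] E. Werner and B. Mehlig, arXiv:1404.6643; T. St Clere Smithe *et al.*, Phys. Rev. E **92**, 062601 (2015).

[10] M. Alizadehheidari *et al.*, *Nanoconfined circular and linear DNA – equilibrium conformations and unfolding kinetics*, arXiv:1605.00886.

[11] W. Vervaat, Ann. Probab. **7**, 143 (1979).

[12] T. Jeulin, in Lecture Notes in Math. **1118** (Springer, 1985); Ph. Biane and M. Yor, Bull. Sci. Math. **111**, 23 (1987); D. Aldous, G. Miermont and J. Pitman, arXiv:math/0403137.

[13] The function $f=\phi_1^2$ obeys $f'''=4(y-\omega_1)f'+2f$. Solving for its Laplace transform and integrating gives $m=\frac14\int_0^\infty e^{-\omega_1t-5t^3/96}K_0(t^3/32)\,dt$. With $\omega_1\approx2.3381$, expanding the factor that multiplies $e^{-\omega_1t}$ at small $t$ gives $m\approx0.8406-0.0062+0.0005$. No proof uses this decimal estimate.

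[14] R. Holley, Commun. Math. Phys. **36**, 227 (1974); W. D. Kaigh, Ann. Probab. **4**, 115 (1976). Monotonicity in an area weight is a standard tool; see P. Caputo, D. Ioffe and V. Wachtel, Electron. J. Probab. **24** (2019).

[15] J. Haglund, *The q,t-Catalan Numbers and the Space of Diagonal Harmonics* (AMS, 2008); S. Assaf, N. Forman and J. Pitman, Electron. J. Probab. **20** (2015).

[16] P. L. Ferrari and H. Spohn, Ann. Probab. **33**, 1302 (2005); D. Ioffe, S. Shlosman and Y. Velenik, Commun. Math. Phys. **336**, 905 (2015).
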